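# A Short Proof of the Identifiability Criterion for Boolean Factor Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Boolean factor models relate binary observations to binary latent variables through a matrix $Q$. Lin and Xu (2026) showed that $Q$ is identifiable exactly when an associated directed graph cannot be obtained from that of an inequivalent matrix by deleting nodes. We give a shorter, self-contained proof of this criterion and of its algebraic form, for every Boolean operator that they allow. Once the observed variables are adjoined to an ordered set as minimal elements, every graph in their construction is an ordinary Hasse diagram, and one lemma replaces the separate arguments about paths and edges. We also shorten the proofs of their three sufficiency theorems for models with unknown slipping and guessing parameters, using a single product moment. For the two-parameter model, this weakens the requirement on the number of items.

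## 1 Introduction

Boolean factor models include Boolean matrix decompositions and cognitive diagnosis models such as the DINA model (Junker and Sijtsma, 2001). Their interpretation rests on the matrix $Q$, which records the latent variables on which each observed variable depends. It therefore matters whether the distribution of the data determines $Q$.

Earlier answers relied on *pure nodes*, that is, observed variables with a single latent parent (Chen et al., 2015; Gu and Xu, 2021). For Boolean matrix decomposition, DeSantis et al. (2020) expressed uniqueness of a factor through containment of Boolean column spans. Lin and Xu (2026) gave a sufficient and necessary condition for general Boolean operators that does not involve pure nodes, in both a graphical and an algebraic form.

Their proof, the only one we know, is elementary but has several stages. It orders the latent vectors (their Proposition 1) and analyzes paths in an extended Hasse diagram (Proposition 2). It then analyzes paths again in a reduced graph and matches the edges of two such graphs (Lemma S2). Finally, it compares mixture probabilities over class representatives (Lemma S3).

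### 1.1 Our Contributions

1. **One order for all the graphs.** The extended diagram, the reduced graph and the graphs left after node deletion are all Hasse diagrams of the same kind of ordered set. Both path analyses then reduce to the fact that a Hasse diagram determines its order, and no edges need to be matched. This gives Theorems 1 and 2 of Lin and Xu at full strength. The comparison of supports and the idea of reading responses from paths are theirs. Reading a binary relation from a labeled order diagram is also standard in formal concept analysis (Ganter and Wille, 1999).

2. **One moment for the probabilistic models.** We derive their Theorems 5–7 from one lemma, proved by computing one expectation in two ways. The lemma is a form of their Lemma S16, and shifted product moments are an established tool in this area (Xu, 2017). The direct computation avoids their Kronecker-product factorizations. It also makes their inductive support inequality (Lemma S11) unnecessary and strengthens their Theorem 5.

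Section 2 fixes the model. Section 3 states the main theorem, Section 4 treats the probabilistic models, and Section 5 concludes. The proofs are in the Supplementary Material at the end of this document, and they use no result of Lin and Xu.

**Notation.** We write $[J]=\{1,\dots,J\}$, and $\mathbf 0$ and $\mathbf 1$ for the constant binary vectors. Binary vectors are ordered coordinatewise by $\preceq$. For $I\subseteq[J]$, a subscript $I$ restricts a vector, a set of vectors, or the rows of a matrix to $I$. The Hasse diagram of a finite partially ordered set has an edge $a\to b$ when $a<b$ and nothing lies strictly between them (Davey and Priestley, 2002).

## 2 Model Setup and Identifiability

### 2.1 Boolean Factor Models

Let $Q\in\{0,1\}^{J\times K}$ have rows $q_1,\dots,q_J$, whose indices we call *items*. Fix an operator $*:\{0,1\}^K\times\{0,1\}^K\to\{0,1\}$, and put
$$
\varphi_Q(\alpha)=(q_1*\alpha,\dots,q_J*\alpha),\qquad S(Q)=\{\varphi_Q(\alpha):\alpha\in\{0,1\}^K\}.
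$$
The elements of $S(Q)$ are the *patterns* of $Q$. In the Boolean factor model, the latent vector $\alpha$ has an arbitrary distribution and the observation is
$$
R=\varphi_Q(\alpha). \tag{1}
$$

We use two of the standing assumptions of Lin and Xu and do not need the others. First, $q*\alpha$ is unchanged when the same permutation is applied to the coordinates of $q$ and $\alpha$. Second, the function $q\mapsto q*\alpha$ determines $\alpha$. An example is the conjunctive operator, for which $q*\alpha=1$ exactly when $q\preceq\alpha$.

### 2.2 Identifiability Problem

Latent vectors with the same pattern form a class. The latent distribution enters the model only through the *grouped proportions*
$$
\mu(x)=\mathbb P\{\varphi_Q(\alpha)=x\}.
$$
The true model is assumed to have $\mu(x)>0$ for all $x\in S(Q)$. A competing model, marked by bars, has the same $J$, $K$ and operator, but its proportions may vanish. We write $\bar Q\sim Q$ when the two matrices differ by a column permutation.

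**Definition 1.** The matrix $Q$ is *identifiable* if, for all admissible true parameters, every competing model with the same law of $R$ has $\bar Q\sim Q$. A given true model is *jointly identifiable* if every competing model with the same law of $R$ has $\bar Q\sim Q$ and, after relabeling the latent variables so that $\bar Q=Q$, has the same remaining parameters. In model (1), these are the grouped proportions.

## 3 Graphical Representation and Identifiability Results

### 3.1 Graphical Representation

We recall the construction of Lin and Xu. Write $\alpha\preceq^*\alpha'$ if $q*\alpha\le q*\alpha'$ for all $q$. This is the pointwise order on the functions $q\mapsto q*\alpha$. These functions are distinct, so it is a partial order.

**Definition 2.** The *extended Hasse diagram* of $Q$ consists of the Hasse diagram of $\preceq^*$ and one node for each item $j$, with edges from $j$ to the minimal elements of $\{\alpha:q_j*\alpha=1\}$. The *path status vector* $\Psi(\alpha)\in\{0,1\}^J$ has $j$th entry 1 exactly when this graph has a directed path from $j$ to $\alpha$.

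**Definition 3.** The graph $G(Q)$ has the $J$ item nodes and one *class node* for each distinct value of $\Psi$. Its edges are those of the Hasse diagram of these values under $\preceq$, together with edges from each item $j$ to the minimal values whose $j$th entry is 1. For a set $A$ of class nodes, $G(Q)-A$ is drawn by the same rules on the nodes outside $A$.

Lin and Xu name each class node by a representative latent vector, while we name it by its value of $\Psi$. We write $\cong$ for an isomorphism of directed graphs that fixes every item node.

### 3.2 Sufficient and Necessary Conditions

**Theorem 1** (Lin and Xu, 2026, Theorems 1 and 2). *In model (1), with positive grouped proportions $\mu$, the following are equivalent.*

- *(a) $Q$ is identifiable.*
- *(b) $(Q,\mu)$ is jointly identifiable.*
- *(c) (Graphical condition.) There are no $\bar Q\nsim Q$ and set $A$ of class nodes of $G(\bar Q)$ with $G(Q)\cong G(\bar Q)-A$.*
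- *(d) (Algebraic condition.) There is no $\bar Q\nsim Q$ with $S(Q)\subseteq S(\bar Q)$.*

Lin and Xu state (d) for the column set of the matrix of path status vectors. The proof shows that $\Psi=\varphi_Q$, so this column set is $S(Q)$.

The idea is to place item $j$ *below* every pattern $x$ with $x_j=1$. The two edge rules in Definition 3 then become the single rule for drawing a Hasse diagram, and node deletion becomes restriction of the order. A pattern is determined by the items below it, so no isomorphism can move it.

**Remark 1.** The proof also covers proportions that vanish on a set $A_0$ of patterns. Conditions (b), (c) and (d) remain equivalent once $G(Q)$ is replaced by $G(Q)-A_0$ and $S(Q)$ by $S(Q)\setminus A_0$.

## 4 Identifiability for Probabilistic Boolean Models

Now let the pattern $X=\varphi_Q(\alpha)$ be observed with noise. Given $\alpha$, the responses $R_j$ are independent Bernoulli variables with means $\theta_j(X_j)$, where
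$$
0\le \theta_j(0)=g_j<\theta_j(1)=1-s_j\le1. \tag{2}
$$
The parameters in Definition 1 now include the $s_j$ and $g_j$. As in Lin and Xu, the true grouped proportions are positive, and each item takes both values on $S=S(Q)$.

**Definition 4.** A set $T\subseteq[J]$ *isolates* $x\in S$ if no other pattern in $S$ agrees with $x$ on $T$. Let $t(Q)$ be the least size of a set that isolates some pattern.

### 4.1 Identifiability for Two-parameter Models

In this model, and in its competitors, all items share the same $s$ and $g$.

**Theorem 2.** *Suppose that $Q$ satisfies the algebraic condition, that $\mathbf 0,\mathbf 1\in S$, and that $J>K+t(Q)$. Then $Q$ is identifiable and the two-parameter model is jointly identifiable. The inequality $J>K+t(Q)$ holds whenever $2^J>2^K|S|$.*

The last assertion recovers Theorem 5 of Lin and Xu. A commented-out passage in their arXiv source states, without proof, the conjunctive case with $t(Q)$ replaced by the least number of rows that cover all latent variables.

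**Example 1.** Under the conjunctive operator, let $Q$ contain an identity submatrix and a row of ones, and have no zero row. The algebraic condition holds by Corollary 1 of Lin and Xu. The row of ones isolates $\mathbf 1$, so $J\ge K+2$ items suffice. The inequality $2^J>2^K|S|$ would require $J>2K$.

### 4.2 Identifiability for Multi-parameter Models

Here each item has its own $s_j$ and $g_j$. The next statement translates the class containments of Lin and Xu into patterns: a class for one set of items lies within a class for a disjoint set exactly when its pattern extends uniquely to the union of the two sets.

**Theorem 3** (Lin and Xu, 2026, Theorem 6). *The matrix $Q$ is identifiable if $[J]$ is covered by blocks $I_1,\dots,I_B$ such that:*

- *(i) each $Q_{I_b}$ satisfies the algebraic condition, and each element of $S_{I_b}$ is the restriction of a pattern isolated by $[J]\setminus I_b$;*
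- *(ii) for $b\ge2$, the rows in $I_b\cap(I_1\cup\dots\cup I_{b-1})$ form a matrix with $K$ distinct columns.*

*The model is jointly identifiable if, in addition:*

- *(iii) for all $j\in[J]$ and $a\in\{0,1\}$, there are a block $I_b\ni j$ and $v\in S_{I_b}$ with $v_j=a$ such that changing the $j$th entry of $v$ gives a vector outside $S_{I_b}$.*

A matrix satisfies the *two-column condition* if every two of its columns contain both rows $(1,0)$ and $(0,1)$.

**Theorem 4** (Lin and Xu, 2026, Theorem 7). *Let the operator be conjunctive and $K\ge2$. Suppose that $[J]$ is partitioned into nonempty sets $I_1,I_2$, where $Q_{I_1}$ satisfies the algebraic condition and $Q_{I_2}$ satisfies the two-column condition. Then $Q$ is identifiable. If each column of $Q$ also has at least three ones, the model is jointly identifiable.*

## 5 Discussion

The graphical criterion holds because $G(Q)$ is a faithful drawing of the support of $R$. Under noise, the support is hidden, but an isolating set of items recovers part of it. We have not revisited the structural reductions and SAT algorithm of Lin and Xu, their one-parameter theorem, or their special results for $J=2K$ and for known guessing parameters. A natural question is whether isolating sets lead to a sufficient and necessary condition for the DINA model without pure nodes.

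---

# Supplementary Material

Section S1 contains the complete proof of the main theorem. Section S2 concerns only the probabilistic models.

## S1 Proof of the result in Section 3

**Lemma S1.** *Let $P$ be a finite partially ordered set and $\xi:P\to\{0,1\}^J$ an order-preserving map. Form a graph by adding to the Hasse diagram of $P$ a node for each item $j$, with edges to the minimal elements of $\{v:\xi_j(v)=1\}$. Then there is a directed path from $j$ to $v\in P$ if and only if $\xi_j(v)=1$.*

*Proof.* Extend the order to the disjoint union of $[J]$ and $P$ by declaring $j<v$ when $\xi_j(v)=1$. Nothing lies below an item, so the only new case of transitivity is $j<v<w$, which holds because $\xi$ preserves order. No item lies between two elements, so the graph described is the Hasse diagram of the extended order. In a finite Hasse diagram, a directed path leads from $a$ to $b\ne a$ exactly when $a<b$: a longest chain from $a$ to $b$ is such a path, and the converse is transitivity. ∎

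**Proof of Theorem 1.** *Graphs.* The map $\varphi_Q$ preserves order by the definition of $\preceq^*$. Lemma S1 with $\xi=\varphi_Q$ gives $\Psi=\varphi_Q$, so the class nodes of $G(Q)$ are the patterns of $Q$. The same holds for any $\bar Q$.

Thus $G(Q)$ and $G(\bar Q)-A$ are the graphs of Lemma S1 for $P=S(Q)$ and $P=S(\bar Q)\setminus A$, with $\xi(x)=x$. Equal sets give equal graphs. Conversely, the lemma says that a pattern $x$ is reached from item $j$ exactly when $x_j=1$, so an isomorphism fixing the items sends each pattern to itself. Therefore
$$
G(Q)\cong G(\bar Q)-A\iff S(Q)=S(\bar Q)\setminus A .
$$
Such an $A$ exists exactly when $S(Q)\subseteq S(\bar Q)$. Hence (c) and (d) are equivalent.

*Distributions.* The law of $R$ is $\mu$, whose support is $S(Q)$. The laws that $\bar Q$ can generate are all the distributions on $S(\bar Q)$, since each pattern has a preimage on which its mass can be placed. So, for every positive $\mu$, the matrix $\bar Q$ can reproduce the law of $R$ exactly when $S(Q)\subseteq S(\bar Q)$. Hence (a) and (d) are equivalent.

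The grouped proportions are themselves the law of $R$. Joint identifiability can therefore fail only through some $\bar Q\nsim Q$, and (b) is also equivalent to (d). ∎

## S2 Proofs of results in Section 4

Throughout, the true and competing models give the same law of $R$, and $\bar S=S(\bar Q)$.

### S2.1 An auxiliary lemma

For $a\in\{0,1\}$, let $f_j^a$ be the affine function equal to 1 at $\theta_j(a)$ and to 0 at $\theta_j(1-a)$. Conditional independence gives, for any affine functions $h_1,\dots,h_J$,
$$
\mathbb E\prod_j h_j(R_j)=\sum_{y\in S}\mu(y)\prod_j h_j(\theta_j(y_j)). \tag{S1}
$$
In particular,
$$
\mu(u)=\mathbb E\prod_j f_j^{u_j}(R_j),\qquad u\in\{0,1\}^J. \tag{S2}
$$
Both identities also hold with bars. By (S2), equality of all item parameters implies $\mu=\bar\mu$.

**Lemma S2.** *Let $T$ isolate $x\in S$, and put $I=[J]\setminus T$. Suppose that $u\in\{0,1\}^I$ differs from $x_I$ only at items $j$ with $\theta_j(x_j)\ne\bar\theta_j(x_j)$. Then $u\in\bar S_I$. In particular, $x_I\in\bar S_I$.*

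*Proof.* Let
$$
W=\prod_{j\in T}f_j^{x_j}(R_j)\prod_{j\in I}\bar f_j^{\,u_j}(R_j).
$$
Since $T$ isolates $x$, only the term $y=x$ survives in (S1), and
$$
\mathbb EW=\mu(x)\prod_{j\in I}\bar f_j^{\,u_j}(\theta_j(x_j)).
$$
The factor for $j$ vanishes only if $\theta_j(x_j)=\bar\theta_j(1-u_j)$. When $u_j\ne x_j$, the hypothesis excludes this. When $u_j=x_j$, it is excluded by
$$
\bar\theta_j(0)\le\mathbb ER_j<\theta_j(1),\qquad \theta_j(0)<\mathbb ER_j\le\bar\theta_j(1),
$$
where the strict inequalities hold because $X_j$ takes both values with positive probability. Thus $\mathbb EW\neq0$. In the barred version of (S1), every term with $y_I\ne u$ is zero, so some $y\in\bar S$ has $y_I=u$. ∎

### S2.2 Proof of Theorem 2

We omit the item index from $\theta$ and $f$. It suffices to show that $\theta=\bar\theta$. Then $\mu=\bar\mu$, so $S\subseteq\bar S$, and the algebraic condition gives $\bar Q\sim Q$.

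Suppose that $\theta$ and $\bar\theta$ differ at both 0 and 1. Apply Lemma S2 to an isolating set of size $t(Q)$. Every $u$ is allowed, so $2^{J-t(Q)}\le|\bar S|\le2^K$, a contradiction.

Suppose that they differ at $a$ only, and let $x=(a,\dots,a)\in S$. The functions $f^a$ and $\bar f^a$ are positive multiples of each other, so (S2) shows that both $\mu(x)$ and $\bar\mu(x)$ are positive. The intervals $[\theta(0),\theta(1)]$ and $[\bar\theta(0),\bar\theta(1)]$ are strictly nested. The rest of this case is symmetric in the two models, so assume that the first interval is the smaller. Then $\bar f^0$ and $\bar f^1$ are nonnegative on it and positive at $\theta(a)$. By the barred (S2) and the unbarred (S1),
$$
\bar\mu(u)\ge\mu(x)\prod_j\bar f^{\,u_j}(\theta(a))>0\qquad\text{for all }u\in\{0,1\}^J.
$$
This gives $2^J\le2^K$, again a contradiction. (This positivity argument is that of Lin and Xu.)

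For the last assertion, we use the halving argument familiar from witness sets (see Kushilevitz et al., 1996). Start with $S$. While two or more patterns remain, choose an item that splits them and keep a smallest of the two parts. At most $\log_2|S|$ items are chosen, and they isolate the last pattern. Hence $2^{t(Q)}\le|S|$. ∎

### S2.3 Proof of Theorem 3

The steps here and in Section S2.4 follow those of Lin and Xu, with Lemma S2 in place of their matrix calculations.

By (i), Lemma S2 with $T=[J]\setminus I_b$ gives $S_{I_b}\subseteq\bar S_{I_b}$. Hence $\bar Q_{I_b}$ is a column permutation of $Q_{I_b}$. A permutation is determined by its effect on a matrix with distinct columns, so (ii) and induction on $b$ show that all the blocks use the same permutation. After relabeling, $\bar Q=Q$.

Given $j$ and $a$, take $I_b$ and $v$ from (iii). By (i), $v$ extends to a pattern isolated by $[J]\setminus I_b$. If $\theta_j(a)\ne\bar\theta_j(a)$, Lemma S2 shows that changing the $j$th entry of $v$ gives an element of $\bar S_{I_b}=S_{I_b}$, contrary to (iii). So all item parameters agree, and $\mu=\bar\mu$. ∎

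### S2.4 Proof of Theorem 4

Identify column $k$ with the set $C_k=\{j:q_{jk}=1\}$, and define $\bar C_k$ likewise. Under the conjunctive operator, the zero sets of the patterns are exactly the unions of columns, including the empty union. Let $x^k$ be the pattern with zero set $C_k$.

First, $Q_{I_1}$ also satisfies the two-column condition. Otherwise, within $I_1$, some column $\ell$ is contained in another column $k$. If column $\ell$ is nonempty there, remove its elements from column $k$. If it is empty, add an element to it. In both cases the number of ones changes while each old column remains a union of new columns, which contradicts the algebraic condition.

For $b=1,2$, put $Z_b^k=I_b\setminus C_k$. By the two-column conditions, $C_k$ meets $I_b$, and every $C_\ell$ with $\ell\ne k$ meets $Z_b^k$. A union of columns that misses $Z_b^k$ is therefore $\varnothing$ or $C_k$. It follows that
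$$
Z_b^k\cup\{i\}\ \text{ isolates both }x^k\text{ and }\mathbf 1,\quad\text{for every } i\in C_k. \tag{S3}
$$
In particular, $I_1$ and $I_2$ each isolate $x^k$. By Lemma S2, whenever $T$ isolates $x^k$, some union of barred columns agrees with $C_k$ outside $T$. We use this three times, each time for all $k$.

1. Take $T=I_2$. Each column of $Q_{I_1}$ is a union of columns of $\bar Q_{I_1}$, so $S_{I_1}\subseteq\bar S_{I_1}$. By the algebraic condition, we may relabel so that $\bar Q_{I_1}=Q_{I_1}$.

2. Take $T=Z_2^k\cup\{i\}$ with $i\in C_k\cap I_1$. The resulting union contains $C_k\cap I_2$ and misses $Z_1^k$. By step 1, every $\bar C_\ell$ with $\ell\ne k$ meets $Z_1^k$. Hence $C_k\cap I_2\subseteq\bar C_k$.

3. Take $T=I_1$. The nonempty set $C_k\cap I_2$ is a union of sets $\bar C_\ell\cap I_2$. By step 2, those with $\ell\ne k$ meet $Z_2^k$ and cannot occur. Hence $C_k\cap I_2=\bar C_k\cap I_2$.

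Thus $\bar Q=Q$, and $Q$ is identifiable.

Now suppose that each column has at least three ones. Fix an item $j$. Its row is nonzero, so $j\in C_k$ for some $k$, and we may choose distinct $i,h\in C_k\setminus\{j\}$. The sets
$$
T=Z_2^k\cup\{i\},\qquad T'=Z_1^k\cup\{h\}
$$
are disjoint and do not contain $j$. Let $x$ be $x^k$ or $\mathbf 1$. By (S3), both sets isolate $x$. If $\theta_j(x_j)\ne\bar\theta_j(x_j)$, Lemma S2 applied to $T$ yields a pattern in $\bar S=S$ that agrees with $x$ on $T'$ but not at $j$, which is impossible. The choice $x=x^k$ gives $g_j=\bar g_j$, and the choice $x=\mathbf 1$ gives $s_j=\bar s_j$. Finally, (S2) gives $\mu=\bar\mu$. ∎
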